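\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dle}{\mathrel{\dot\le}}
\newcommand{\dge}{\mathrel{\dot\ge}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nT}{n_{\mathrm T}}
\newcommand{\nS}{n_{\mathrm S}}
\newcommand{\nR}{n_{\mathrm R}}
\newcommand{\diag}{\operatorname{diag}}

\title{Diversity-Multiplexing Tradeoff of Double Scattering MIMO Channels at Every Block Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

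\begin{document}
\maketitle

\begin{abstract}
The diversity-multiplexing tradeoff (DMT) of a double scattering MIMO channel
equals its outage exponent $d(r)$ when the block length $T$ is at least the
number $m$ of transmit antennas. For shorter blocks only bounds have been
available, even under Rayleigh fading. In this paper the DMT is determined for
every $T<m$: it is the minimum of $d(t)+T(t-r)$ over $r\le t\le m-T+rT/m$. The
formula holds for all numbers of antennas and scatterers and for any number of
scattering layers, including none. The converse applies to arbitrary codes.
The shortest block length that attains the outage exponent is obtained as a
consequence.
\end{abstract}

\section{Introduction and Problem Description}

The diversity-multiplexing tradeoff (DMT) of Zheng and Tse~\cite{ZT} describes
how fast the error probability of a multi-antenna link can decay with the SNR
when the rate grows with it. In the double scattering model~\cite{GBGP}, the
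channel matrix is a product of two independent Gaussian matrices, with
correlation at each node. Yang and Belfiore computed the outage exponent
$d(r)$ of this channel~\cite{YB1} and then of products with any number of
factors~\cite{YB2}; see also~\cite{Tar}. Tian~\cite{Tian} has recently found
the logarithmic corrections to fixed-rate outage probabilities. These results
give the DMT when the block length $T$ is at least the number $m$ of transmit
antennas, because approximately universal codes then exist~\cite{Elia,TV}.

When $T<m$, a channel that is not in outage can still map two codewords to
nearly the same point. For Rayleigh fading, Zheng and Tse gave a random coding
bound and an expurgated bound, which meet the outage exponent only at high
rates. To our knowledge the rest of the curve has not been determined, with or
without scattering. This leaves the question: \emph{what is the best diversity
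gain of a code with fewer time slots than transmit antennas?}

We answer it completely. For every $T<m$ and every positive multiplexing gain
$r$, the DMT is
\begin{equation}\label{eq:main}
  d_T(r)=\min_{r\le t\le t_r}\bigl\{d(t)+T(t-r)\bigr\},
  \qquad t_r= m-T+\frac{rT}{m}.
\end{equation}
Without the constraint $t\le t_r$, this is the random coding exponent.
Achievability uses the division algebra codes of~\cite{Elia} with some columns
deleted. Most of the work is in the converse. We show that every code has, on
average, at least as many confusable pairs as~\eqref{eq:main} predicts. We
then show that these pairs cannot be concentrated on a few channel
realizations without causing as many errors elsewhere. The tools are borrowed
from analysis: the covering argument behind Stein's reverse maximal
inequality~\cite{Stein}, Finner's form of the Loomis--Whitney
inequality~\cite{Fin}, and the separation of high and low frequencies used by
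Falconer~\cite{Fal} and by Guth, Solomon and Wang~\cite{GSW}.

Throughout, $\rho$ is the SNR, $X^\dag$ is the conjugate transpose, $\|X\|$ is
the Frobenius norm, $\Pi_K$ is the orthogonal projector onto $K$, and
$\preceq$ is the positive semi-definite order. The relations $\lesssim$ and
$\asymp$, and the letter $C$, involve constants that depend on neither $\rho$
nor the code. We write $a\dle b$ for $a\le\rho^{o(1)}b$, and $a\doteq b$ if
this holds in both directions.

Section~\ref{sec:model} gives the model and the results that we quote.
Section~\ref{sec:rp} proves~\eqref{eq:main} for uncorrelated channels, and
Section~\ref{sec:ds} treats correlation and double scattering.
Section~\ref{sec:concl} concludes. Six lemmas are proved in the Appendix.

\section{System Model and Preliminaries}\label{sec:model}

\subsection{Channel Model}

An $(n_0,\dots,n_N)$ channel with $m=n_0$ transmit antennas is given by
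\begin{equation}\label{eq:model}
  Y=\sqrt\rho\,HX+Z,\qquad
  H=\Phi_N^{1/2}H_N\,\Phi_{N-1}^{1/2}\cdots\Phi_1^{1/2}H_1\,\Phi_0^{1/2}.
\end{equation}
Here $X\in\CC^{m\times T}$ is the codeword. The matrices
$H_l\in\CC^{n_l\times n_{l-1}}$ and $Z$ are independent with i.i.d.\
$\mathcal{CN}(0,1)$ entries, and the $\Phi_l$ are fixed positive definite
matrices. Only the receiver knows $H$. Rayleigh fading is the case $N=1$ and
double scattering is the case $N=2$. If every $\Phi_l$ is the identity, the
channel is called a Rayleigh product channel.

\subsection{Quoted Results}

Let $q=\tilde n_0\le\dots\le\tilde n_N$ be the ordered dimensions, and put
\[
  c_i=1-i+\min_{1\le l\le N}
  \Bigl\lfloor\frac{\tilde n_0+\dots+\tilde n_l-i}{l}\Bigr\rfloor,
  \qquad 1\le i\le q .
\]
It is immediate that
\begin{equation}\label{eq:slopes}
  c_i-c_{i+1}\in\{1,2\},\qquad c_i\le\tilde n_0+\tilde n_1+1-2i .
\end{equation}
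Let $s_i(t)=\min\{1,(t-i+1)^+\}$ and $d(t)=\sum_{i\le q}c_i(1-s_i(t))$. Thus
$d$ has slope $-c_i$ on $[i-1,i]$ and vanishes for $t\ge q$.

\begin{theorem}[{\cite[Theorem 1]{YB2}; for $N=2$, \cite{YB1}}]
Let $\lambda_i=\rho^{-\alpha_i}$, $1\le i\le q$, be the nonzero eigenvalues of
$H^\dag H$ for a Rayleigh product channel, in decreasing order. Their
exponents have joint density $\doteq\rho^{-\sum c_i\alpha_i}$ on
$0\le\alpha_1\le\dots\le\alpha_q$. Elsewhere the density decays faster than
any power of $\rho$.
\end{theorem}

In particular, for $0\le t\le q$,
\begin{equation}\label{eq:out}
  \Pr\{\det(I+\rho H^\dag H)\le\rho^t\}\doteq
  \Pr\{\rho\lambda_i\le\rho^{s_i(t)}\text{ for all }i\}\doteq\rho^{-d(t)}.
\end{equation}
We need two more facts.
\begin{itemize}
\item For every $m$ there is a lattice $\Lambda\subset\CC^{m\times m}$ of rank
$2m^2$ whose nonzero elements satisfy $|\det X|\ge1$~\cite{Elia}.
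\item If events $\cE_l$ depend on a finite family of independent variables,
each variable being used by exactly $n$ of the events, then
$\Pr(\bigcap_l\cE_l)\le\prod_l\Pr(\cE_l)^{1/n}$ (Finner's
inequality~\cite{Fin}).
\end{itemize}

\subsection{Diversity-Multiplexing Tradeoff}

A code $\cC$ is a finite list of $m\times T$ matrices on which $\|X\|^2$ has
average at most $T$. Repeated entries of a list count as different points.
Let $P_e$ be the average error probability of maximum likelihood decoding,
with ties broken at random.

\begin{definition}
The DMT $d_T(r)$ at block length $T$ is the supremum of
$\liminf_{\rho\to\infty}(-\log_\rho P_e)$ over all families of codes with
$|\cC|\doteq\rho^{Tr}$.
\end{definition}

For $T\ge m$ it is known that $d_T(r)=d(r)$~\cite{ZT,Elia,TV}.

\section{Diversity-Multiplexing Tradeoff of Rayleigh Product Channels}
\label{sec:rp}

\begin{theorem}\label{thm:rp}
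For every Rayleigh product channel, every $T<m$ and every $0<r\le q$, the DMT
is given by~\eqref{eq:main}. Equivalently, let $k$ be the number of indices
$i$ with $c_i>T$, and let $t_0=\min\{k,t_r\}$. Then
\[
  d_T(r)=\begin{cases} d(t_0)+T(t_0-r), & r<k,\\ d(r), & r\ge k.\end{cases}
\]
\end{theorem}

\begin{remark}
The following can be read from the formula.
\begin{enumerate}
\item The curve has up to three parts. It is the outage curve for $r\ge k$,
the random coding line of slope $-T$ for $r\le k\le t_r$, and it lies strictly
above that line for $t_r<k$.
\item The random coding exponent is exact at all rates if and only if
$k\le m-T$.
\item For $0<r<q$, the shortest block length with $d_T(r)=d(r)$ is
$\min\{m,c_{\lfloor r\rfloor+1}\}$.
\item For Rayleigh fading with $n$ receive antennas, the part $t_r\le k$ is the
piecewise-linear interpolation of $(T-\kappa)(n-\kappa)$ at $\kappa=rT/m$. For
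example, if $m=n=3$ and $T=2$, then $d_T(r)=\max\{6-8r/3,\;5-2r,\;3-r\}$.
\end{enumerate}
\end{remark}

We first prove achievability. The converse is then reduced to a geometric
problem, which is solved separately for $k\le m-T$ and $k>m-T$. For $S\succ0$
we write $\|X\|_S=\|S^{1/2}X\|$.

\subsection{Achievability}

Take the points of $\Lambda$ of norm at most $R$, where $R^{2m^2}=\rho^{Tr}$.
Divide them by $R$ and keep their first $T$ columns. Before the deletion,
nonzero differences have $|\det|^2\ge R^{-2m}$ and bounded entries. By
Fischer's determinant inequality, we obtain $\asymp\rho^{Tr}$ codewords whose
differences satisfy
\begin{equation}\label{eq:nvd}
  \|\Delta\|\le2,\qquad \det(\Delta^\dag\Delta)\gtrsim\rho^{-rT/m}.
\end{equation}
Let $S=I+\rho H^\dag H$ and $\det S=\rho^t$. A pairwise error probability is
at most $e\cdot\exp(-\|\Delta\|_S^2/4)$.

Fix $\eta>0$. Outside an event of negligible probability, the eigenvalues of
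$S$ are at most $\rho^{1+\eta/2m}$. If also $t\ge t_r+\eta$, then
\[
  \det(\Delta^\dag S\Delta)\ge
  \det(\Delta^\dag\Delta)\,\rho^{t-(m-T)(1+\eta/2m)}\gtrsim\rho^{\eta/2}.
\]
Hence $\|\Delta\|_S^2\gtrsim\rho^{\eta/2T}$ for all $\Delta$, and errors are
negligible.

For the other values of $t$, condition on the eigenvalues of $S$. Its
eigenvectors are Haar distributed. So $F(X)=\EE\exp(-\|X\|_S^2/4)$ is a
decreasing function of the singular values of $X$, and
$\int F\asymp\rho^{-Tt}$. The set of $X$ with
$\frac12\Delta^\dag\Delta\preceq X^\dag X\preceq\Delta^\dag\Delta$ has volume
$\asymp\det(\Delta^\dag\Delta)^m$, and $F(X)\ge F(\Delta)$ on it. Summing over
the nonzero differences from a fixed codeword gives
\[
  \sum_\Delta F(\Delta)\lesssim\int F(X)\,
  \frac{\#\{\Delta:\Delta^\dag\Delta\preceq2X^\dag X\}}{\det(X^\dag X)^m}\,dX .
\]
The matrices $\Delta(X^\dag X)^{-1/2}$ counted here, together with $0$, lie in
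a ball of radius $\sqrt{2T}$. By~\eqref{eq:nvd} and the AM--GM inequality,
their mutual distances are $\gtrsim(\rho^{rT/m}\det X^\dag X)^{-1/2T}$. The
count is therefore $\lesssim\rho^{rT}\det(X^\dag X)^m$, and the conditional
error probability is $\lesssim\rho^{-T(t-r)^+}$. Integrating
with~\eqref{eq:out} and letting $\eta\to0$ shows that $d_T(r)$ is at least the
minimum in~\eqref{eq:main}.

\subsection{Reduction of the Converse to Collisions}

Let $d^*$ be the minimum in~\eqref{eq:main}. Since it is continuous in $r$, it
suffices to derive a contradiction from the following assumption: for some
$0<r<q$ and $\eps>0$, along a sequence $\rho\to\infty$,
\begin{equation}\label{eq:assume}
  \rho^{Tr+\eps}\dle|\cC|\le\rho^{O(1)},\qquad P_e\dle\rho^{-d^*-\eps}.
\end{equation}
This assumption is preserved if we keep any proportion $\rho^{-o(1)}$ of the
codewords. After discarding at most half of them and rescaling, we may assume
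that $\cC$ has diameter at most $1$.

An \emph{$S$-ball} is a closed ball for $\|\cdot\|_S$, of radius $1$ unless
stated otherwise. For $x\in\cA\subset\CC^{m\times T}$, let $\nu_S(x;\cA)$ be
the largest number of points of $\cA$ in an $S$-ball containing $x$. Define
the \emph{density} $D_S$ and the \emph{level} $\ell_S$ by
\[
  D_S(x;\cA)=(\det S)^T\,\nu_S(x;\cA)=\rho^{T\ell_S(x;\cA)}.
\]
We omit $\cA$ when it is $\cC$. From now on $x$ is a uniform codeword,
independent of all random matrices and subspaces. For a Haar unitary $U$ put
\[
  S_t=U\diag(\rho^{s_1(t)},\dots,\rho^{s_m(t)})\,U^\dag,\qquad
  p(t)=\Pr\{\nu_{S_t}(x)\ge2\}.
\]
Thus $\det S_t=\rho^t$, and the \emph{collision probability} $p(t)$ is
nonincreasing.

On the second event in~\eqref{eq:out} we have $\rho H^\dag H\preceq S_t$,
where $U$ is the eigenvector matrix, which is independent of the eigenvalues.
A colliding codeword is then within distance $2$ of another one at the output.
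It is decoded wrongly with probability bounded below. Hence, uniformly in $t$,
\begin{equation}\label{eq:p}
  p(t)\dle\rho^{d(t)-d^*-\eps},\qquad 0\le t\le q .
\end{equation}
High density also forces collisions. By Lemma~\ref{lem:dens}(b), if a random
matrix $S$ satisfies $S\preceq CS_t$, then for a large constant $A$,
\begin{equation}\label{eq:crowd}
  \Pr\{D_S(x)\ge A\rho^{Tt}\}\le2p(t).
\end{equation}

The code is covered by $O(\rho^{Tr})$ $S_r$-balls, so $p(r)\to1$. If $r\ge k$,
this contradicts~\eqref{eq:p}. So let $r<k$, and put
\[
  j=m-k,\qquad \theta=T-j,\qquad \psi=T(k-r).
\]

\subsection{The $k\le m-T$ Case}

Here $t_0=k$, so~\eqref{eq:p} gives $p(k)\dle\rho^{-\psi-\eps}$.
Lemma~\ref{lem:proj}, with $a=k$, $b=T$ and $\delta=\rho^{-1/2}$, gives
$p(k)\dge\rho^{-\psi}$. This is a contradiction.

\subsection{The $k>m-T$ Case}

Now $\theta\ge1$. Put $t_{\max}=k+\min\{j,\theta\}$. We have $t_{\max}\le q$.
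This is clear if $q=m$. If $q<m$, then $T+1\le c_k\le q+m+1-2k$
by~\eqref{eq:slopes}, that is, $q-k\ge\theta$.

Let $L$ vanish on $(-\infty,0]$, and let $L(i+f)=i^2+(2i+1)f$ for integers
$i\ge0$ and $0\le f\le1$. By~\eqref{eq:slopes}, $c_{k+i+1}\ge T-2i-1$.
So~\eqref{eq:p} yields
\begin{equation}\label{eq:h}
  p(t)\dle\rho^{-h(t)},\qquad h(t)=T(t-r)-L(t-k)+\eps,
  \qquad t_0\le t\le t_{\max}.
\end{equation}
If $t_{\max}=m$, then $h(m)>0$ and $S_m=\rho I$. In that case we delete the
few codewords that collide for $S_m$, so that $p(m)=0$. We then replace $\cC$
by the subcode given by Lemma~\ref{lem:reg}.

We shall bound the mean number of neighbours for $S_{t_0}$, suitably
truncated, from below and from above.

\subsubsection{The Lower Bound}

\begin{proposition}\label{prop:low}
Let $\kappa=t_0-(m-T)$, so that $0<\kappa\le\theta$. Then
\[
  \EE\min\{\nu_{S_{t_0}}(x)-1,\;C\rho^{T\kappa}\}\dge\rho^{-T(t_0-r)} .
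\]
\end{proposition}

\begin{IEEEproof}
Let $\Gamma=\diag(\rho^{s_1(\kappa)/2},\dots,\rho^{s_T(\kappa)/2})$. Write
$U=[U_1\;U_2]$, where $U_2$ has $T$ columns. Then
\[
  \|X\|_{S_{t_0}}^2=\rho\|U_1^\dag X\|^2+\|\Gamma U_2^\dag X\|^2 .
\]
Let $W$ be an independent $T\times T$ Haar unitary. Let $\cE$ be the event
that, for some other codeword $x'$, the difference $X=x'-x$ satisfies
\begin{equation}\label{eq:two}
  \|XW\Gamma\|\le\tfrac14,\qquad \|U_1^\dag X\|\le\tfrac12\rho^{-1/2}.
\end{equation}

We claim that $\Pr(\cE)\dge\rho^{-T(t_0-r)}$. Given $W$, split the code into
$O(\rho^{m\kappa})$ classes within which the first inequality always holds.
Since $m\kappa\le Tr$, at least half of the codewords lie in classes of size
at least $2\rho^{Tr-m\kappa}$.

If $t_0=t_r$, take any other $x'$ in the class of $x$. The singular values of
$X$, in increasing order, are at most $\rho^{-s_l(\kappa)/2}$. An
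$(m-T)\times T$ corner of $U^\dag$ has a density bounded below near the
origin. The second inequality therefore has probability
$\gtrsim\rho^{-(m-T)(T-\kappa)}=\rho^{-T(t_r-r)}$.

If $t_0=k$, then $\kappa=\theta$. Within a class, the first $\theta$ columns
of $XW$ have total norm at most $\frac14\rho^{-1/2}$. Apply
Lemma~\ref{lem:proj} to the other $j$ columns, with $a=m-T$ and
$\delta=\frac14\rho^{-1/2}$. The resulting probability is
$\dge\rho^{Tr-m\theta-(m-T)j}=\rho^{-\psi}$. This proves the claim.

Now fix $x$ and $U_1$. Among the $W$ for which $\cE$ holds, choose a maximal
set whose images $W\Gamma$ are $\frac14$-separated. It has $O(\rho^{T\kappa})$
elements. Pick one difference satisfying~\eqref{eq:two} for each of them, and
call the resulting set $\cF$. Whenever $\cE$ holds, some $X\in\cF$ has
$\|XW\Gamma\|\le\frac12$. The matrix $B=U_2^\dag X$ is square, so $B^\dag B$
and $BB^\dag$ are unitarily similar. Also, given $U_1$, the law of $U_2$ is
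right unitarily invariant. Hence
\[
  \Pr(\cE\mid x,U_1)
  \le\sum_{X\in\cF}\Pr\{\|U_2^\dag XW\Gamma\|\le\tfrac12\}
  =\sum_{X\in\cF}\Pr\{\|\Gamma U_2^\dag X\|\le\tfrac12\}.
\]
The last sum is at most the conditional mean of the number of $X\in\cF$ with
$\|X\|_{S_{t_0}}\le1$. That number is at most
$\min\{\nu_{S_{t_0}}(x)-1,|\cF|\}$.
\end{IEEEproof}

\subsubsection{Exponents of the Level}

For a subspace $K$ let $S(K)=\Pi_K+\rho\Pi_{K^\perp}$. If $K$ is uniform of
dimension $m-b$, then $S(K)$ has the law of $S_b$. For integers $0\le b\le m$
define
\[
  \sigma_b(t)=\lim_{\eta\downarrow0}\ \liminf_{\rho\to\infty}
  \bigl(-\log_\rho\Pr\{\ell_{S_b}(x)\ge t-\eta\}\bigr)\in[0,\infty].
\]
This function is nondecreasing and left continuous. By Lemma~\ref{lem:reg},
for $t\le m$,
\begin{equation}\label{eq:each}
  \max_{x\in\cC}\ \Pr\{\ell_{S_b}(x)\ge t-o(1)\mid x\}\dle\rho^{-\sigma_b(t)} .
\end{equation}
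(An infinite exponent means decay faster than any power.)
By~\eqref{eq:crowd} and~\eqref{eq:h}, $\sigma_b(t)\ge h(t)$ whenever
$k\le b<t\le t_{\max}$.

Let $K'$ be a uniform hyperplane of $K$, and fix $u<t\le m$. Apply
Lemma~\ref{lem:exp} to
\[
  \cE=\{D_{S(K)}(x)\ge\rho^{Tu}\},\qquad
  \cE'=\{D_{S(K')}(x)>\rho^{Tu}/A\}.
\]
For large $A$, the term $\Pr(\cE\setminus\cE')$ is absorbed by
Lemma~\ref{lem:dens}(b). Using~\eqref{eq:each} and letting $u\uparrow t$, we
get $\sigma_b(t)\ge\sigma_b(t)/(m-b)+\sigma_{b+1}(t)$. Thus
\begin{equation}\label{eq:mono}
  \sigma_b(t)/(m-b)\ \text{ is nonincreasing in $b$, for } b<m .
\end{equation}

Suppose that $j\ge1$ and $k<t\le t_{\max}$. Write $t=k+i+f$ with $i$ an
integer and $0<f\le1$. Then $i+1\le j$ and $i+1\le\theta$, so $2i+2\le T$. Put
$\zeta=2i/(T-1)<1$. We claim that
\begin{equation}\label{eq:hl}
  \sigma_{k+i}(t)\ge h(k+i)+\frac{T(T-2i-1)}{T-1}\,f .
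\end{equation}
To see this, apply Lemma~\ref{lem:hl} with $b=k+i$, at levels increasing to
$t$. The first term there has exponent at least
$h(t)(1+\frac1{j-i})\ge\frac{T}{T-1}h(t)$, which suffices. On $[b,b+1]$ the
function $h$ is affine, with slope $T-2i-1\in[0,T-1]$. So the exponent
$h(b+w)+(Tf-(T-1)w)^+$ of the second term is also at least the right side
of~\eqref{eq:hl}, for every $w$.

The right side of~\eqref{eq:hl} equals $(j-i)\gamma(t)$, where
\begin{equation}\label{eq:gamma}
  \gamma(t)=i+f+\mu(f),\qquad
  \mu(f)=\frac{\psi+\eps+i\theta+(\theta-i-\zeta)f}{j-i}>0 .
\end{equation}
Together with~\eqref{eq:mono}, this gives
\begin{equation}\label{eq:sig}
  \sigma_b(t)\ge(m-b)\gamma(t),\qquad b\le k+i .
\end{equation}

\subsubsection{The Upper Bound}

Let $V(t)=T(t-r)-\sigma_k(t)$.

\begin{proposition}\label{prop:up}
If $j\ge1$, then $V^*=\sup_{k<t\le t_{\max}}V(t)$ is negative.
\end{proposition}

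\begin{IEEEproof}
By~\eqref{eq:gamma} and~\eqref{eq:sig},
\begin{equation}\label{eq:V}
  V(k+i+f)\le(i+\zeta)f-i\mu(f)-\eps .
\end{equation}
In particular $V\le-\eps$ on $(k,k+1]$. Suppose that $V^*\ge0$. Since $V$ is
upper semicontinuous, $V^*$ is attained at some $t=k+i+f$ with $i\ge1$. We
shall construct a set of codewords whose energy $\langle\cdot,\cdot\rangle$,
defined in~\eqref{eq:form}, is too large to be compatible with
Lemma~\ref{lem:sym}.

\emph{Step 1: the set.}
Let $g_0,\dots,g_j$ be independent standard Gaussian vectors in $\CC^m$, and
let $K$ be the span of $g_2,\dots,g_j$. Along a subsequence there are
$t_\rho\to t$ such that the event
\[
  \cE=\{\ell_{S(K+\CC g_0)}(x)\ge t_\rho\}
\]
has probability $\doteq\rho^{-\sigma_k(t)}$.

Put $\iota=i+1$, fix $u$ slightly larger than $k+\iota$, and let
$\cE'=\{\ell_{S(K)}(x)\ge u\}$. If $\iota=j$, then $\Pr(\cE')=0$
by~\eqref{eq:crowd}, since $p(m)=0$. Otherwise
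$\sigma_{k+\iota}(u)\ge h(k+\iota)$, and~\eqref{eq:mono} gives
\[
  \frac{\sigma_{k+1}(u)}{j-1}\ge\frac{\psi+T\iota-\iota^2+\eps}{j-\iota}
  >\frac{\psi+T\iota}{j}\ge\frac{\sigma_k(t)}{j}.
\]
The middle inequality uses $T>j$, and the last uses $V(t)\ge0$. In both cases
Lemma~\ref{lem:exp} and~\eqref{eq:each} show that
$\Pr(\cE\setminus\cE')\gtrsim\Pr(\cE)$. By Lemma~\ref{lem:dens}(b), we have
$\ell_{S(K)}(x)\ge t-o(1)$ on all but an arbitrarily small fixed fraction of
$\cE$.

Let $u$ decrease slowly to $k+\iota$, use the pigeonhole principle, and pass
to a further subsequence. We obtain intervals $J_\rho$ of length $1/\log\rho$
that converge to a point $t'=k+i+f'$ with $f\le f'\le1$, such that
\[
  \cA=\{y\in\cC:\ell_{S(K)}(y)\in J_\rho\}
  \quad\text{satisfies}\quad
  \Pr(\cE\cap\{x\in\cA\})\doteq\Pr(\cE).
\]
The set $\cA$ depends only on $K$. By~\eqref{eq:each} and~\eqref{eq:sig},
\begin{equation}\label{eq:sparse}
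  \max_x\Pr\{x\in\cA\mid x\}\dle\rho^{-z},\qquad z=(j-1)\gamma(t').
\end{equation}

\emph{Step 2: the parameter $w$.}
Put $\mu=\mu(f')$ and $w=f'-\frac{i}{i+1}\mu$. From~\eqref{eq:V} and
$V(t)\ge0$ we get $f>\frac{i}{i+1}\mu(f)$. The ratio $\mu(f)/f$ is decreasing,
so $0<w<1$. We claim that
\begin{equation}\label{eq:star}
  \psi+T(i+w)-z\le(i+1)w-\eps .
\end{equation}
Indeed, $z\ge(j-1)(i+f')+(j-i)\mu$, and so by~\eqref{eq:gamma},
\[
  \psi+T(i+f')-z\le i+(i+1+\zeta)f'-\eps .
\]
It remains to check that $(T-i-1)(f'-w)\ge i+\zeta f'$. Since $\theta\ge i+1$,
\[
  (T-i-1)(f'-w)\ge\frac{T-i-1}{j-i}
  \Bigl(i^2+\frac{i}{i+1}(1-\zeta)f'\Bigr).
\]
For $i\ge2$ this is at least $i^2\ge i+1$. For $i=1$ we have $T\ge4$ and
$j-1\le T-3$, so it is at least
\[
  1+\frac1{T-3}+\frac{T-2}{2(T-1)}f'\ge1+\frac{2f'}{T-1}=1+\zeta f'.
\]
This proves~\eqref{eq:star}. It follows that
\begin{equation}\label{eq:star2}
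  z-(j+1)(i+w)\ge\psi+(\theta-1)i+(\theta-i-2)w+\eps>\psi .
\end{equation}

\emph{Step 3: three energies.}
Let $v$ and $v'$ be the normalized projections of $g_0$ and $g_1$ onto
$K^\perp$. Given $K$, they are independent and uniform on the unit sphere of
$K^\perp$. For $0\le\alpha\le1$ define
\[
  G_\alpha^{-1}=S(K)^{-1}+\rho^{-\alpha}vv^\dag,\qquad
  G_*^{-1}=S(K)^{-1}+vv^\dag+v'v'^\dag ,
\]
and put $M(G)=\rho^{-Tr}|\cC|^{-1}\,\EE\langle\cA,\cA\rangle_G$.

Average the Fourier formula in~\eqref{eq:form} over $v$ and $v'$. The weights
for $G_0$, $G_w$ and $G_*$ become $\exp(-\|\xi\|^2_{S(K)^{-1}})$ times
$\omega_0$, $\omega_w$ and $\omega_0^2$, in the notation of
Lemma~\ref{lem:sym}. Frequencies with $\|\xi\|^2>\rho\log^2\rho$ contribute
less than any power of $\rho$. That lemma therefore gives, up to such a term,
\begin{equation}\label{eq:three}
  M(G_0)\dle\rho^{-(i+1)w}M(G_w)+\rho^{i+w}M(G_*).
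\end{equation}

We have $G_0\asymp S(K+\CC g_0)$. Let $\cH$ be the set of codewords for which
$\cE$ holds. By Lemma~\ref{lem:dens}(b), it meets
$\lesssim|\cH|\rho^{-T(t_\rho-k)}$ of the cubes in Lemma~\ref{lem:dens}(c). By
Cauchy--Schwarz,
$\langle\cA,\cA\rangle_{G_0}\gtrsim\rho^{Tt_\rho}|\cA\cap\cH|^2/|\cH|$.
Averaging, with Cauchy--Schwarz again, gives
\begin{equation}\label{eq:M0}
  M(G_0)\dge\rho^{V^*}.
\end{equation}

For the upper bounds we use
$\langle\cA,\cA\rangle_G\lesssim\sum_{y\in\cA}D_G(y;\cA)$. Both $G_w$ and
$G_*$ are $\preceq S(K)$. So by Lemma~\ref{lem:dens}(a), the levels
$\ell_G(y;\cA)$ are at most $t'+o(1)$. Splitting the levels into finitely many
short intervals, we see that it suffices to bound
\[
  m_G(u)=\rho^{T(u-r)}\Pr\{x\in\cA,\ \ell_G(x;\cA)\ge u\}
\]
for each fixed $u\le t'$.

\emph{Step 4: the bound on $M(G_w)$.}
If $u\le k+i+w$, then $m_{G_w}(u)\dle\rho^{(i+1)w-\eps}$
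by~\eqref{eq:sparse} and~\eqref{eq:star}. Let $u>k+i+w$. Choose a uniform
subspace $K'\subset K$ of codimension $i$, and put
\[
  S'=I+(\rho^w-1)\Pi_{K'^\perp}+(\rho-\rho^w)\Pi_{(K'+\CC g_0)^\perp}.
\]
This matrix has the law of $S_{k+i+w}$, and $G_w\preceq S'$. Apply
Lemma~\ref{lem:exp}, with auxiliary variable $g_0$, to the event in
$m_{G_w}(u)$ and to $\{D_{S'}(x)>\rho^{Tu}/A\}$. The last term of that lemma
is absorbed by Lemma~\ref{lem:dens}(b), applied to $\cA$.
By~\eqref{eq:sparse}, \eqref{eq:crowd} and~\eqref{eq:h},
\[
  m_{G_w}(u)\dle\rho^{T(u-r)-i\gamma(t')-h(u)}
  \le\rho^{L(i+f')-i\gamma(t')-\eps}=\rho^{(i+1)w-\eps}.
\]
Thus the first term in~\eqref{eq:three} is $\dle\rho^{-\eps}$.

\emph{Step 5: the bound on $M(G_*)$.}
Let $K_l$ be the span of all the $g_n$ except $g_l$. Call the family
$(g_n)$ \emph{good} if its vectors have norm at most $C$ and each subfamily of
$j$ vectors has least singular value at least $1/C$.

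For large $C$ this has probability at least $\frac12$ given $(K,v,v')$,
uniformly. Indeed, the components of the $g_n$ in $K$, and the lengths
$r_0,r_1$ of the projections of $g_0,g_1$ onto $K^\perp$, have a fixed
conditional law. Omitting $g_0$ or $g_1$ leaves a volume that does not depend
on $v,v'$. If $g_l$ is omitted with $l\ge2$, then modulo the other $j-2$
vectors in $K$ we have $g_0=a_0e+r_0v$ and $g_1=a_1e+r_1v'$, with $e\in K$ a
unit vector. These span an area of at least
$\bigl||a_0|r_1-|a_1|r_0\bigr|$, which is almost surely positive.

For a good family,
$\Pi_{K_l}\lesssim\sum_ng_ng_n^\dag\lesssim\Pi_K+vv^\dag+v'v'^\dag$, and so
$G_*\preceq CS(K_l)$ for every $l$. By Lemma~\ref{lem:dens}(b), at least half
of the codewords with $\ell_{G_*}\ge u$ then have $\ell_{S(K_l)}\ge u-o(1)$
for all $j+1$ values of $l$. Each $g_n$ is used by $j$ of the spaces $K_l$.
Finner's inequality for each $x$, and~\eqref{eq:each}, give
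\[
  \Pr\{\ell_{G_*}(x)\ge u\}\dle\rho^{-(1+1/j)\sigma_k(u)}.
\]
Take the geometric mean of this bound and~\eqref{eq:sparse}, with weights
$j/(j+1)$ and $1/(j+1)$. For $k<u\le t'$ we obtain
$m_{G_*}(u)\dle\rho^{V^*-z/(j+1)}$. For $u\le k$, \eqref{eq:sparse} alone
gives $m_{G_*}(u)\dle\rho^{\psi-z}$. By~\eqref{eq:star2}, the second term
in~\eqref{eq:three} has exponent strictly less than $V^*$.

Both terms in~\eqref{eq:three} are thus too small for~\eqref{eq:M0}, and the
proposition follows.
\end{IEEEproof}

\subsubsection{End of the Proof}

There is $\eps'>0$ such that, for each fixed $t\ge t_0$ with $t\le k+\theta$,
\begin{equation}\label{eq:last}
  \Pr\{\ell_{S_{t_0}}(x)>t\}\dle\rho^{-T(t-r)-\eps'} .
\end{equation}
For $t=t_0$ this is~\eqref{eq:h}. For $t_0<t\le k$ it follows
from~\eqref{eq:crowd} and~\eqref{eq:h}. For $k<t\le t_{\max}$ it follows from
Proposition~\ref{prop:up} and Lemma~\ref{lem:dens}(b), since
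$S_{t_0}\preceq S_k$. If $t>t_{\max}$, then $t_{\max}=m$, and the probability
is zero by~\eqref{eq:crowd}.

We have $\nu_{S_{t_0}}=\rho^{T(\ell_{S_{t_0}}-t_0)}$ and
$t_0+\kappa\le k+\theta$. Summing~\eqref{eq:last} over a grid of mesh $\eta$
therefore gives
\[
  \EE\min\{\nu_{S_{t_0}}(x)-1,\;C\rho^{T\kappa}\}
  \dle\rho^{-T(t_0-r)-\eps'+T\eta}.
\]
For small $\eta$ this contradicts Proposition~\ref{prop:low}.
Theorem~\ref{thm:rp} is proved.

\section{Diversity-Multiplexing Tradeoff of Double Scattering MIMO Channels}
\label{sec:ds}

As with the outage exponent~\cite{YB1}, nonsingular correlation has no effect
on the DMT.

\begin{proposition}\label{prop:corr}
For every $T$, the channel~\eqref{eq:model} has the same DMT as the Rayleigh
product channel with the same dimensions.
\end{proposition}

\begin{IEEEproof}
The matrix $\Phi_0^{1/2}$ can be absorbed into the code, which changes the
power by a bounded factor. There are constants $a,a'>0$ such that, for each
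$l\ge1$, the density of $\Phi_l^{1/2}H_l$ lies between constant multiples of
the densities of $aH_l$ and $a'H_l$. So the error probability of any code lies
between constant multiples of its error probabilities on the Rayleigh product
channel at SNRs $a^{2N}\rho$ and $a'^{2N}\rho$.
\end{IEEEproof}

Theorem~\ref{thm:rp} therefore holds for all channels~\eqref{eq:model}. For
$N=2$, with the closed form of $d$ from~\cite{YB1}, it reads as follows.

\begin{theorem}\label{thm:ds}
Consider a double scattering channel with $\nT$ transmit antennas, $\nS$
scatterers and $\nR$ receive antennas. Let $q\le q'\le q''$ be these three
numbers in increasing order. Let $d$ be the piecewise-linear function with
\[
  d(i)=(q-i)(q'-i)-\Bigl\lfloor\frac{[(q+q'-q''-i)^+]^2}{4}\Bigr\rfloor,
  \qquad i=0,\dots,q,
\]
and $d(t)=0$ for $t\ge q$. For $0<r\le q$, the DMT at block length $T$ is
$d(r)$ if $T\ge\nT$. If $T<\nT$, it is
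\[
  d_T(r)=\min\bigl\{d(t)+T(t-r):\ r\le t\le\nT-T+rT/\nT\bigr\}.
\]
\end{theorem}

Singular correlation matrices are handled as in~\cite{YB1}, by replacing each
dimension with the rank of its correlation matrix. Unlike the outage exponent,
$d_T$ depends on the order of the dimensions. For $T=2$, the $(3,4,4)$ channel
has $d_T(r)=\max\{7-8r/3,\;6-2r\}$, whereas the $(4,4,3)$ channel has
$d_T(r)=6-2r$. Both have $d(0)=10$.

\section{Conclusion}\label{sec:concl}

The DMT of Rayleigh, double scattering and multiple scattering channels is now
known at every block length. When the block is shorter than the number of
transmit antennas, it is the random coding exponent restricted by the single
constraint $t\le t_r$. For given $m$, $T$ and $r$, one truncated division
algebra code attains it, whatever the scatterers and the receiver may be.

\appendix

For finite lists $\cA,\cY$ of $m\times T$ matrices, define
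\begin{equation}\label{eq:form}
  \langle\cA,\cY\rangle_S
  =(\det S)^T\sum_{x\in\cA,\,y\in\cY}e^{-\|x-y\|_S^2}
  =\pi^{-mT}\int\widehat\cA(\xi)\,\overline{\widehat\cY(\xi)}\,
   e^{-\|\xi\|^2_{S^{-1}}}\,d\xi ,
\end{equation}
where $\widehat\cA(\xi)=\sum_{x\in\cA}
\exp(2\sqrt{-1}\operatorname{Re}\operatorname{tr}\xi^\dag x)$. The first lemma
holds for matrices of any size, with $T$ the number of columns.

\begin{lemma}\label{lem:dens}
Let $S\preceq C_0S'$, and take densities relative to a finite list $\cA$.
Constants may depend on $C_0$.
\begin{enumerate}
\item[(a)] Let $\cA'$ consist of points with $D_{S'}\le D$. Then each $S$-ball
of radius $3$ contains $\lesssim D/(\det S)^T$ points of $\cA'$, and
$\langle\cA',\{y\}\rangle_S\lesssim D$ for every matrix $y$.
\item[(b)] Let $\cH=\{D_S\ge D\}$. There are disjoint $S$-balls, each
containing at least $D/(\det S)^T$ points of $\cH$, whose threefold dilates
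cover $\cH$. At most a fraction $C/A$ of $\cH$ has $D_{S'}\le D/A$.
\item[(c)] For a tiling by cubes $Q$ of diameter $1$ in $\|\cdot\|_S$,
\[
  \langle\cA,\cA\rangle_S\asymp(\det S)^T\sum_Q|\cA\cap Q|^2
  \le\sum_{x\in\cA}D_S(x;\cA).
\]
Comparable matrices $S$ give comparable values of $\langle\cA,\cA\rangle_S$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
An $S$-ball of radius $3$ is covered by $\lesssim(\det S'/\det S)^T$
$S'$-balls. Each of these contains at most $D/(\det S')^T$ points of $\cA'$.
Summing Gaussian tails completes (a). For (b), take a maximal disjoint family
of $S$-balls that each contain at least $D/(\det S)^T$ points. These points
all belong to $\cH$. Then apply (a), with $D/A$, to each dilate. For (c), the
lower bound comes from pairs in the same cube. The upper bound follows from
$2ab\le a^2+b^2$ and the summability of the Gaussian. For comparable matrices,
each cube of one tiling meets boundedly many cubes of the other.
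\end{IEEEproof}

\begin{lemma}\label{lem:proj}
Let $a,b\ge1$, $a+b\le m$ and $0<\delta<\frac12$. Let
$\cA\subset\CC^{m\times b}$ have at least two points and diameter at most $1$.
Let $x$ be uniform in $\cA$, and let $P$ be an independent uniform orthogonal
projector of rank $a$. Then
\[
  \Pr\{\|P(x'-x)\|\le\delta\text{ for some other }x'\in\cA\}
  \gtrsim\frac{\min\{1,|\cA|\delta^{2ab}\}}{\log(1/\delta)} .
\]
\end{lemma}

\begin{IEEEproof}
Give the Grassmannian of projectors the operator norm distance. A ball $B$ of
radius $\epsilon\le2$ has measure $|B|\asymp\epsilon^{2a(m-a)}$.

Fix $x$. For each other $x'$, choose a $b$-dimensional space containing the
columns of $x'-x$. The projectors that annihilate it form a smaller
Grassmannian. Let $\phi_{x'}$ be its invariant probability measure. Then
$\phi_{x'}(B)\lesssim\epsilon^{2a(m-a-b)}$, and the reverse bound holds if $B$
is centred on the support of $\phi_{x'}$. Put
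$\phi=\delta^{2ab}\sum_{x'}\phi_{x'}$. There is a constant $c>0$ such that
$\phi(B)\ge c|B|$ for all balls of radius $\delta$ centred on the support of
$\phi$.

At each point of the support, take the largest ball of radius $2^n\delta\le2$
with $\phi(B)\ge c|B|$. If one of these radii is at least $\frac14$, then that
ball has measure $\gtrsim1$. Otherwise, select disjoint balls whose fourfold
dilates cover the support. By maximality $\phi(4B)\lesssim|B|$, so the
selected balls have total measure $\gtrsim|\cA|\delta^{2ab}$. If $P$ lies in a
chosen ball of radius $\epsilon$, then
\begin{equation}\label{eq:many}
  \#\{x'\ne x:\|P(x'-x)\|\le2\epsilon\}\gtrsim(\epsilon/\delta)^{2ab}.
\end{equation}
Hence, for a single $\epsilon$, the event~\eqref{eq:many} has probability
$\gtrsim\min\{1,|\cA|\delta^{2ab}\}/\log(1/\delta)$ over $(x,P)$.

Let $C_1$ be a large constant. If $\epsilon\le C_1\delta$,
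then~\eqref{eq:many} gives a neighbour within $2C_1\delta$. Otherwise fix $P$,
and apply Lemma~\ref{lem:dens}(b) to the projected list, with
$S=(2\epsilon)^{-2}I$ and $S'=(C_1\delta)^{-2}I$. At least half of the points
satisfying~\eqref{eq:many} have a neighbour within $2C_1\delta$. Replacing
$\delta$ by $\delta/2C_1$ finishes the proof.
\end{IEEEproof}

\begin{lemma}\label{lem:reg}
Every code has a subcode, of relative size $\rho^{-o(1)}$, for which
\[
  \max_x\Pr\{\ell_{S_b}(x)\ge t\mid x\}
  \le\rho^{o(1)}\bigl(\Pr\{\ell_{S_b}(x)\ge t-o(1)\}+\rho^{-B}\bigr),
  \qquad B=\lceil\log\log\rho\rceil ,
\]
uniformly over integers $0\le b\le m$ and over $0\le t\le m+o(1)$. Here levels
and probabilities refer to the subcode.
\end{lemma}

\begin{IEEEproof}
It suffices to treat the $n=O(B)$ pairs $(b,t)$ with
$t\in B^{-1}\mathbb Z\cap[0,m]$. For $\cC'\subset\cC$ put
\[
  F_{b,t}(\cC')=\rho^{-B}+\frac1{|\cC|}\sum_{x\in\cC'}
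  \Pr\{\ell_{S_b}(x;\cC')\ge t\mid x\}.
\]
These quantities do not increase when codewords are deleted. In one round,
delete each codeword whose conditional probability exceeds $2n$ times the
current average for some pair. At least half of the codewords survive. Perform
$B^3$ rounds, noting that $2^{B^3}=\rho^{o(1)}$. The product of the $F_{b,t}$
stays between $\rho^{-nB}$ and $2^n$. So in some round it decreases by a
factor of at most $\rho^{O(1/B)}$, and so does each $F_{b,t}$. The subcode
left after that round has the required property.
\end{IEEEproof}

\begin{lemma}\label{lem:exp}
Let $1\le b\le a$. Let $K$ be a uniform subspace of dimension $a$, and let
$K'\subset K$ be a uniform subspace of codimension $b$. Let the pair $(x,g)$
be independent of $(K,K')$. Suppose that $\cE$ depends on $(x,g,K)$ and
implies $K\in\cB_x$, where each set $\cB_x$ has measure at most $\beta$.
Suppose that $\cE'$ depends on $(x,g,K')$. Then
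\[
  \Pr(\cE)\lesssim\beta^{b/a}\Pr(\cE')+\Pr(\cE\setminus\cE').
\]
\end{lemma}

\begin{IEEEproof}
The case $a=b$ is immediate, so let $b<a$. Fix $x$ and put $\cB=\cB_x$. Call
$K'$ \emph{rich} if $\Pr\{K\in\cB\mid K'\}>4\beta^{b/a}$. The rich spaces have
measure at most $\frac14\beta^{1-b/a}$.

Generate $K$ by $a$ independent Gaussian vectors, and consider the spans of
the $a$ cyclic intervals of $a-b$ vectors. By Finner's inequality, all these
spans are rich with probability at most $\beta/4$. Given $K$, each span is
uniform in $K$. So the spaces $K\in\cB$ with
$\Pr\{K'\text{ not rich}\mid K\}<1/2a$ form a set of measure at most
$\beta/2$.

Put into $\cR$ all pairs with $K\in\cB$ and $K'$ not rich. Repeat the
construction on the exceptional set, with $\beta/2$ in place of $\beta$, and
so on. The final set $\cR=\cR_x$ satisfies
\[
  \Pr(\cR\mid K)\ge\frac1{2a}\ \text{ for almost all }K\in\cB,\qquad
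  \Pr(\cR\mid K')\le4\sum_{n\ge0}(2^{-n}\beta)^{b/a}\lesssim\beta^{b/a}.
\]
Therefore $\Pr(\cE)/2a\le\Pr(\cE\cap\cR)\le
\Pr(\cE'\cap\cR)+\Pr(\cE\setminus\cE')$, which gives the result.
\end{IEEEproof}

\begin{lemma}\label{lem:hl}
Let $T\ge2$, let $1\le b<m$ be an integer, and fix $0<f\le1$. Let $\cE$ be the
event $\{\ell_{S_b}(x)\ge b+f\}$, and put $\beta=\max_x\Pr(\cE\mid x)$. Then,
for some $w_0=f-o(1)$,
\[
  \Pr(\cE)\dle\beta^{1/(m-b)}\,p(b+w_0)
  +\max_{w_0\le w\le1}p(b+w)\,\rho^{-(Tf-(T-1)w)^+}.
\]
\end{lemma}

\begin{IEEEproof}
Write $S_b=S(K)$ and $K=K'\oplus\CC v$, where $K'$ is a uniform hyperplane of
$K$. Given $K'$, take $v$ uniform on the unit sphere of $K'^\perp$, a space of
dimension $b+1\ge2$. Put
\[
  S(v;Q,R)=\Pi_{K'}+Q\,vv^\dag+R\,(\Pi_{K'^\perp}-vv^\dag),
  \qquad \Sigma_R=S(v;1,R).
\]
Then $\Sigma_\rho=S(K)$, and $S(v;\rho^w,\rho)$ has the law of $S_{b+w}$. The
parameters $Q\le R$ range over the numbers $2^{-n}\rho$ between $Q_0$ and
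$\rho$, where $Q_0=\rho^{w_0}\asymp\rho^f/\log\rho$ is one of these numbers.
Put $D(Q)=A\rho^{Tb}Q^T$, with $A$ a large constant.

\emph{Removing dense codewords.}
Let $\cA$ consist of the codewords with $D_{S(v;R,R)}<D(R)$ for every $R$.
This set depends only on $K'$. By~\eqref{eq:crowd},
$\Pr\{x\notin\cA\}\lesssim p(b+w_0)\log\rho$. By Lemma~\ref{lem:exp},
\begin{equation}\label{eq:hl1}
  \Pr(\cE)\lesssim\beta^{1/(m-b)}p(b+w_0)\log\rho
  +\Pr(\cE\cap\{x\in\cA\}).
\end{equation}
Let $\cH$ be the set of codewords for which $\cE$ holds. Let $\cY$ be the set
of centres of the balls in Lemma~\ref{lem:dens}(b), so that
$|\cY|\le\rho^{-Tf}|\cH|$. Then
\begin{equation}\label{eq:hl2}
  \rho^{Tb}|\cA\cap\cH|\lesssim\langle\cA,\cY\rangle_{\Sigma_\rho}
  =\langle\cA,\cY\rangle_{\Sigma_{Q_0}}+\sum_{R>Q_0}[\cA,\cY]_R ,
\end{equation}
where $[\cdot,\cdot]_R=\langle\cdot,\cdot\rangle_{\Sigma_R}-
\langle\cdot,\cdot\rangle_{\Sigma_{R/2}}$. By~\eqref{eq:form} this form has a
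nonnegative Fourier weight $\chi_{v,R}$, so it obeys the Cauchy--Schwarz
inequality.

\emph{A stopping rule.}
Fix $K'$ and $R$. Take nested partitions of the sphere, one for each $Q\le R$.
The cells of the $Q$-th partition have diameter $\lesssim\epsilon$ and measure
$\gtrsim\epsilon^{2b+1}$, where $\epsilon=\sqrt{Q/R}$. (Project dyadic cubes
radially from the surface of a cube.) Let $v_Q$ be a fixed representative of
the cell containing $v$. Then $\Theta_Q=S(v_Q;Q,R)$ is comparable to
$S(v;Q,R)$.

Call a codeword \emph{$Q$-dense} if $D_{\Theta_Q}\ge D(Q)$. No point of $\cA$
is $R$-dense. Let $\cA_Q$ be the set of points of $\cA$ for which $Q$ is the
largest value at which they are dense. Let $\cA_\circ$ be the set of points of
$\cA$ that are never dense. The set $\cA_Q$ depends on $v$ only through $v_Q$.
By~\eqref{eq:crowd}, with $Q=\rho^w$,
\begin{equation}\label{eq:hl3}
  \EE|\cA_Q|\le2p(b+w)\,|\cC| .
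\end{equation}

By Lemma~\ref{lem:dens}(a), both $\langle\cA,\cY\rangle_{\Sigma_{Q_0}}$ and
$|[\cA_\circ,\cY]_R|$ are
$\lesssim D(Q_0)|\cY|\lesssim\rho^{Tb}|\cH|/\log^2\rho$. There are
$O(\log\rho)$ such terms, so together they contribute $o(\Pr(\cE))$
to~\eqref{eq:hl1}.

The points of $\cY$ have $\Sigma_\rho$-density $\rho^{Tb}$ relative to $\cY$.
So Lemma~\ref{lem:dens}(a) also gives
\begin{equation}\label{eq:hl4}
  |[\cA_Q,\cY]_R|\lesssim\rho^{Tb}|\cA_Q|,\qquad
  [\cY,\cY]_R\lesssim\rho^{Tb}|\cY| .
\end{equation}

\emph{High frequencies.}
Put $\xi'=\Pi_{K'^\perp}\xi$. We have $e^{-y}-e^{-2y}\le ye^{-y}$ and
$2\Sigma_R^{-1}\succeq vv^\dag+S(v;Q,R)^{-1}$. Hence, for a constant $c>0$,
\[
  \chi_{v,R}(\xi)\le\frac{\|\xi'\|^2}{R}\,e^{-\|v^\dag\xi'\|^2/2}
  \exp\bigl(-c\|\xi\|^2_{\Theta_Q^{-1}}\bigr).
\]
For any unit vector $e\in K'^\perp$, the fraction of a cell on which
$|v^\dag e|\le y$ is $\lesssim y^2R/Q$. Take $e$ along the longest column of
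$\xi'$. The mean of $e^{-\|v^\dag\xi'\|^2/2}$ over the cell is then
$\lesssim R/(Q\|\xi'\|^2)$. So the mean of $\chi_{v,R}$ over the cell is
$\lesssim Q^{-1}\exp(-c\|\xi\|^2_{\Theta_Q^{-1}})$.

The set $\cA_Q$ is constant on the cell, and its points are not $2Q$-dense.
Lemma~\ref{lem:dens}(a) therefore yields
\begin{equation}\label{eq:hl5}
  \EE[\cA_Q,\cA_Q]_R\lesssim Q^{-1}\,\EE\langle\cA_Q,\cA_Q\rangle_{\Theta_Q/c}
  \lesssim Q^{T-1}\rho^{Tb}\,\EE|\cA_Q| .
\end{equation}
Combining~\eqref{eq:hl3}--\eqref{eq:hl5} with Cauchy--Schwarz, we obtain
\[
  \frac{\EE\,|[\cA_Q,\cY]_R|}{\rho^{Tb}|\cC|}\lesssim
  \min\Bigl\{p(b+w),\
  \bigl(\Pr(\cE)\,p(b+w)\,\rho^{(T-1)w-Tf}\bigr)^{1/2}\Bigr\}.
\]
There are $O(\log^2\rho)$ pairs $(Q,R)$. By~\eqref{eq:hl1}
and~\eqref{eq:hl2}, $\Pr(\cE)$ is bounded, up to a power of $\log\rho$, either
by the first term of~\eqref{eq:hl1} or by one of these minima. Solving for
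$\Pr(\cE)$ proves the lemma.
\end{IEEEproof}

\begin{lemma}\label{lem:sym}
Let $v$ be uniform on the unit sphere of a subspace $E$ of dimension $k+1$,
and put $\omega_\alpha(\xi)=\EE\exp(-\rho^{-\alpha}\|v^\dag\xi\|^2)$. Fix an
integer $i\ge0$ and $0<w<1$. Then, uniformly for
$\|\xi\|^2\le\rho\log^2\rho$,
\[
  \omega_0\dle\rho^{-(i+1)w}\,\omega_w+\rho^{i+w}\,\omega_0^2 .
\]
\end{lemma}

\begin{IEEEproof}
We may assume that $\omega_0<\rho^{-(i+w)}$. Let $a_0\le\dots\le a_k$ be the
eigenvalues of $\Pi_E\xi\xi^\dag\Pi_E$ on $E$. The squared moduli of the
coordinates of $v$ are uniform on a simplex. This simplex lies between the
cubes $[0,1/k]^k$ and $[0,1]^k$, so
\[
  \omega_\alpha\asymp e^{-\rho^{-\alpha}a_0}
  \prod_{l=1}^k\bigl(1+\rho^{-\alpha}(a_l-a_0)\bigr)^{-1}.
\]
Write $e^{a_0}=\rho^{\tau_0}$, and $1+a_l-a_0=\rho^{\tau_l}$ for $l\ge1$. Then
$\sum_{l\ge0}\tau_l\ge i+w-o(1)$, and $\tau_l\le1+o(1)$ for $l\ge1$. Moreover
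\[
  -\log_\rho\frac{\omega_0}{\omega_w}
  =(1-\rho^{-w})\tau_0+\sum_{l\ge1}\min\{\tau_l,w\}+o(1).
\]
If more than $i$ of $\tau_1,\dots,\tau_k$ exceed $w$, this is at least
$(i+1)w-o(1)$. Otherwise $\sum_{l\ge1}(\tau_l-w)^+\le i(1-w)+o(1)$, and it is
again at least $i+w-i(1-w)-o(1)=(i+1)w-o(1)$.
\end{IEEEproof}

\end{document}
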